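\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=3.2cm,right=3.2cm,bottom=3.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\FPer}{\mathrm{FPer}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cyl}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Equidistribution and first return loops}
\author{Claude}
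\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the equidistribution theorem of Iommi, Riquelme and Velozo for weighted periodic orbits of countable Markov shifts and their suspension semi-flows. A single estimate on first return loops covers strongly positive recurrent potentials and potentials without an equilibrium state. It also gives existence and uniqueness of the equilibrium state in the first case. From thermodynamic formalism we use only the variational principle. We also derive the accompanying large deviation bounds and the applications to interval maps and rational numbers.
\end{abstract}

\maketitle

\section{Introduction}

In 1972, Bowen \cite{bo} showed that the closed orbits of a hyperbolic flow are distributed according to its measure of maximal entropy. The large deviation methods of Kifer \cite{ki} and Pollicott \cite{po} explain this by showing that badly distributed orbits are exponentially rare. Recently, Iommi, Riquelme and Velozo \cite{irv} obtained results of this kind for arbitrary mixing countable Markov shifts, where mass can escape. Their central result is the equidistribution theorem stated below as Theorem~\ref{thm:equi}, and as Theorem~\ref{thm:equi2} in continuous time.

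Their proof draws on a substantial theory. It uses the existence and uniqueness theorems for equilibrium states \cite{sa2,bs,v}, the derivative formula for the pressure \cite{rs,ijv}, Sarig's discriminant theorem \cite{sa2}, and the structure of a compactification of the shift. For flows it also uses Velozo's compactness and semicontinuity theory \cite{v}.

The proof of equidistribution given here uses none of these. We assume only the variational principle and classical ergodic theory, in the form stated in Section~\ref{sec:cms}. The idea is to group periodic orbits by the number $k$ of their visits to one symbol. The resulting partition sums are multiplicative up to a constant, so they decay exponentially as soon as one of them is small. We make the $k$-th sum small by perturbing the potential by an amount of order $1/k$ and applying Birkhoff's theorem (Lemma~\ref{lem:key}). Sections~\ref{sec:cms} and~\ref{sec:main} contain the entire proof of Theorem~\ref{thm:equi}. The rest of the paper derives the other theorems in the introduction of \cite{irv}.

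\subsection{Countable Markov shifts}
Throughout, $(\Sigma,\sigma)$ is a one-sided topologically mixing Markov shift on the alphabet $\N$. A \emph{potential} is a function $g:\Sigma\to\R$ with $\sum_{n\ge2}V_n(g)<\infty$, where $V_n(g)$ is the supremum of the oscillations of $g$ on cylinders of length $n$. We write $S_ng$ for Birkhoff sums, $\mu(g)$ for integrals and $P(g)$ for the pressure. Fix a symbol $a$, let $\Per_a(n)=\{x\in[a]:\sigma^nx=x\}$, and let $\mu_x$ be the invariant probability on the orbit of a periodic point $x$.

Let $\bar\Sigma$ be the closure of $\Sigma$ in $(\N\cup\{\infty\})^\N$, with the metric $\rho(x,y)=\sum_n2^{-n}|1/x_n-1/y_n|$. Let $\M(\bar\sigma)$ be its weak$^*$ compact space of shift invariant probabilities, and put
\[
I_\phi(\eta)=\sup\{\eta(g)-P(\phi+g)+P(\phi):g\in C(\bar\Sigma)\}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{irv}}]\label{thm:ldp}
If $\phi$ is a potential of finite pressure and $\K\subset\M(\bar\sigma)$ is closed, then
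\[
\limsup_{n\to\infty}\frac1n\log\frac{\sum_{x\in\Per_a(n),\,\mu_x\in\K}e^{S_n\phi(x)}}{\sum_{x\in\Per_a(n)}e^{S_n\phi(x)}}\le-\inf_\K I_\phi .
\]
\end{theorem}

Measures $\mu_j$ converge to $\mu$ \emph{on cylinders} if $\mu_j(C)\to\mu(C)$ for each cylinder $C$. The \emph{pressure at infinity} $P_\infty(\phi)$ is the supremum of $\limsup_j(h_{\mu_j}(\sigma)+\mu_j(\phi))$ over sequences of invariant probabilities that integrate $\phi$ and tend to zero on cylinders. One calls $\phi$ \emph{strongly positive recurrent} (SPR) if $P_\infty(\phi)<P(\phi)$.

\begin{theorem}[{\cite[Theorem 1.2]{irv}}]\label{thm:equi}
Let $\phi$ be a potential that is bounded above, has finite pressure, and satisfies $P(t\phi)<\infty$ for some $t<1$. Given sets $A_n\subset\Per_a(n)$ with $\frac1n\log\sum_{x\in A_n}e^{S_n\phi(x)}\to P(\phi)$, put
\[
\mu_n=\frac{\sum_{x\in A_n}e^{S_n\phi(x)}\mu_x}{\sum_{x\in A_n}e^{S_n\phi(x)}}.
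\]
\begin{enumerate}
\item[(a)] If $\phi$ is SPR, it has exactly one equilibrium state, and this is the weak$^*$ limit of $\mu_n$.
\item[(b)] If $\phi$ has no equilibrium state, then $\mu_n\to0$ on cylinders.
\end{enumerate}
\end{theorem}

Several ingredients of our argument have a history. Inducing on a symbol is basic to Sarig's work \cite{sa2}, and Takahasi \cite{ta} used inducing to obtain large deviations and equidistribution for periodic points. Lemma~\ref{lem:gibbs} reproves the existence of Gibbs measures on a full shift \cite{mu,sa3}. The idea behind Lemma~\ref{lem:key}, that approximate multiplicativity by itself forces differentiability of the pressure, goes back to Heurteaux's work on quasi-Bernoulli measures; see \cite{he}. The effect of localized perturbations on SPR potentials is studied in \cite{gnst,rs,v}. Climenhaga, Thompson and Wang \cite{ctw} have another approach without transfer operators, for flows on locally compact spaces. For Theorem~\ref{thm:ldp} we keep the classical covering argument of \cite{ki,po,irv}; it plays no part in our proof of equidistribution.

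\subsection{Suspension flows over countable Markov shifts}
Let $\tau$ be a potential with $\inf\tau>0$, and let $(Y,\Theta)$, $\Theta=(\theta_t)$, be the suspension with roof $\tau$. We assume that it has finite entropy, as it does when $P(-\tau)<\infty$. For $f\in C_b(Y)$ put $\Delta_f(x)=\int_0^{\tau(x)}f(x,t)\,dt$. Let $\FPer_a(T-d,T)$ consist of the pairs $(x;s)$ with $x\in[a]$, $s>0$, $T-d\le s\le T$ and $\theta_s(x,0)=(x,0)$. Define $\FPer_a(T)$ likewise, with $0<s\le T$. Such a pair carries an invariant probability $\nu_x$ and the \emph{weight} $\exp\int_0^sf(\theta_t(x,0))\,dt$. We denote by $\|A\|$ the total weight of a set $A$ of pairs. If all periods lie in a lattice, $\FPer_a(T-d,T)$ can be empty, so limits in $T$ are taken along the values for which it is not.

The space $\M_{\le1}(\Theta)$ of invariant sub-probabilities carries the \emph{cylinder topology}, that of convergence on the sets $C\times[0,c]$, where $C$ is a cylinder and $0<c<\inf\tau$. The pressure $P_\Theta$ and the SPR property are defined variationally, as for the shift. Let $C_0(Y)$ consist of those $g\in C_b(Y)$ for which $\Delta_g$ extends continuously to $\bar\Sigma$, with value $0$ at $\bar\infty=(\infty,\infty,\dots)$ if this point is in $\bar\Sigma$. Put
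\[
I_f(\nu)=\sup\{\nu(g)-P_\Theta(f+g)+P_\Theta(f):g\in C_0(Y)\}.
\]
In the next two theorems $d>0$, $f\in C_b(Y)$, and $\Delta_f$ is a potential.

\begin{theorem}[{\cite[Theorem 1.3]{irv}}]\label{thm:ldp2}
For every closed set $\K\subset\M_{\le1}(\Theta)$,
\[
\limsup_{T\to\infty}\frac1T\log\frac{\|\{(x;s)\in\FPer_a(T-d,T):\nu_x\in\K\}\|}{\|\FPer_a(T-d,T)\|}\le-\inf_\K I_f .
\]
If $P_\Theta(f)\ge0$, the same holds for $\FPer_a(T)$ with right side $-\min\{\inf_\K I_f,P_\Theta(f)\}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{irv}}]\label{thm:equi2}
If $f$ is SPR, it has exactly one equilibrium state $\nu_f$, and the following hold.
\begin{enumerate}
\item[(a)] If $A_T\subset\FPer_a(T-d,T)$ and $\frac1T\log\|A_T\|\to P_\Theta(f)$, then the weighted average of $\nu_x$ over $A_T$ tends weak$^*$ to $\nu_f$.
\item[(b)] There are $A'_T\subset\FPer_a(T-d,T)$ with $\|A'_T\|/\|\FPer_a(T-d,T)\|\to1$ such that $\nu_{x_n}\to\nu_f$ weak$^*$ whenever $(x_n;s_n)\in A'_{T_n}$ and $T_n\to\infty$.
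\end{enumerate}
If $P_\Theta(f)\ge0$, both statements hold for $\FPer_a(T)$, provided in \textup{(a)} that $\|A_T\|\to\infty$. This proviso is automatic when $P_\Theta(f)>0$.
\end{theorem}

In \cite{irv} the statements about $\FPer_a(T)$ appear without the minimum and without the proviso. Remark~\ref{rem:sharp} shows that neither can be omitted.

\subsection{Equidistribution for interval maps}
Let $1=d_1>d_2>\dots$ tend to $0$ and let $I_n=(d_{n+1},d_n]$. Suppose that each branch $T|_{I_n}$ of a map $T:(0,1]\to[0,1]$ is $C^2$ in the interior and extends to a homeomorphism from $\bar I_n$ onto $[0,1]$. As in \cite{irv}, $T$ is an \emph{EMR map with superlinear branch expansion} if there are $n_0\in\N$, $\xi,\alpha>1$ and $c,K>0$ such that, wherever the derivatives exist,
\begin{equation}\label{eq:emr}
|(T^{n_0})'|\ge\xi,\qquad \frac{|T''(x)|}{|T'(y)||T'(z)|}\le K,\qquad |T'(x)|\ge cn^\alpha\qquad(x,y,z\in I_n).
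\end{equation}
Let $\mu_1$ be the equilibrium measure of $-\log|T'|$, that is, the image of the corresponding equilibrium state on $\N^\N$ under the coding map. Put $\Lambda=\mu_1(\log|T'|)$. We suppose that the set $\B=\bigcup_{n\ge1}T^{-n}(0)$ of boundary points is nonempty. For $b\in\B$ let $\ell(b)$ be the time at which $b$ reaches $0$, and let $\mu_b$ be the uniform probability on $b,\dots,T^{\ell(b)-1}b$. Put $\B_k=\{b\in\B:|(T^{\ell(b)})'(b)|<k\}$, where derivatives are taken along the branches that $b$ visits.

\begin{theorem}[{\cite[Theorem 1.5]{irv}}]\label{thm:interval}
For such a map there are $A_k\subset\B_k$ with $\#A_k/\#\B_k\to1$ such that, for any choice of $b_k\in A_k$,
\[
\mu_{b_k}\to\mu_1\ \text{ weak}^*\qquad\text{and}\qquad\frac1{\ell(b_k)}\log|(T^{\ell(b_k)})'(b_k)|\to\Lambda .
\]
\end{theorem}

For the Gauss map, $\mu_1$ is the Gauss measure and $\Lambda=\pi^2/(6\log2)$. Here one can even fix the denominator. The next result is due to David and Shapira \cite{ds}, and its power saving to David, Kim, Mor and Shapira \cite{dkms}. It implies Theorems 1.6 and 1.7 of \cite{irv}.

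\begin{theorem}\label{thm:gauss}
Let $T$ be the Gauss map, $g:[0,1]\to\R$ Lipschitz and $\epsilon>0$. There is $\delta>0$ such that, for each $q\ge2$, all but $O(q^{1-\delta})$ reduced fractions $p/q\in(0,1)$ satisfy
\[
\left|\frac{\ell(p/q)}{2\log q}\,\mu_{p/q}(g)-\frac{\mu_1(g)}{\Lambda}\right|<\epsilon .
\]
\end{theorem}

\section{Countable Markov shifts}\label{sec:cms}

To treat shifts and flows together, we fix a potential $\tau$ with $\tau_0=\inf\tau>0$. For Theorems~\ref{thm:ldp} and~\ref{thm:equi}, take $\tau=1$.

\subsection{Thermodynamic formalism}
We use the variational principle in the following form \cite[Theorems 2 and 3]{sa1}, \cite[Theorem 2.10]{ijt}. For every potential $g$ and symbol $a$,
\begin{equation}\label{eq:vp}
\lim_{n\to\infty}\frac1n\log\sum_{x\in\Per_a(n)}e^{S_ng(x)}=P(g)=\sup_\mu\big(h_\mu(\sigma)+\mu(g)\big).
\end{equation}
Here $\mu$ ranges over the invariant probabilities with $g\in L^1(\mu)$, and those of compact support give the same supremum.

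Extend entropy homogeneously to finite invariant measures, and denote it by $h(\mu)$. Let $\cN$ be the set of invariant measures with $\mu(\tau)=1$. They have mass at most $1/\tau_0$. Put
\[
P_\tau(g)=\sup\{h(\mu)+\mu(g):\mu\in\cN,\ g\in L^1(\mu)\},
\]
so that $P_\tau(g+r\tau)=P_\tau(g)+r$. Equilibrium states and the SPR property for $P_\tau$ are defined with $\cN$ in place of the invariant probabilities.

\begin{lemma}\label{lem:weak}
Suppose that $\mu_j\in\cN$ converge on cylinders to a measure $\mu$. Then $\mu(\tau)\le1$. If $\mu(\tau)=1$, then $\mu_j(g)\to\mu(g)$ for every continuous $g$ with $|g|\le K\tau$ for some $K$.
\end{lemma}

\begin{proof}
An open set $U$ is a countable disjoint union of cylinders, so $\liminf\mu_j(U)\ge\mu(U)$. Hence $\liminf\mu_j(u)\ge\mu(u)$ for continuous $u\ge0$. Take $u=\tau$, and then $u=K\tau\pm g$.
\end{proof}

\subsection{Loops}
A \emph{loop} at the base symbol $a$ is a word $w$ beginning with $a$ such that $wa$ is admissible. Let $W$ be the set of loops, and $L$ the set of those in which $a$ occurs only once. Cutting at the occurrences of $a$ gives $W=\bigsqcup_{k\ge1}L^k$. For a potential $g$ put
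\[
S_wg=S_{|w|}g(www\cdots),\qquad Z_k(g)=\sum_{w\in L^k}e^{S_wg},\qquad Z(g)=\sum_{k\ge1}Z_k(g).
\]
We call $S_w\tau$ the \emph{period} of $w$, and define $\mu_w\in\cN$ by $\mu_w(g)=S_wg/S_w\tau$. Let $D(g)=2\sum_{n\ge2}V_n(g)$. On $[wa]$ we have $|S_{|w|}g-S_wg|\le D(g)/2$. Therefore $|S_{vw}g-S_vg-S_wg|\le D(g)$, and
\begin{equation}\label{eq:mult}
e^{-D(g)}Z_j(g)Z_k(g)\le Z_{j+k}(g)\le e^{D(g)}Z_j(g)Z_k(g).
\end{equation}
Part (b) of the next lemma describes the pressure as a critical exponent, as in \cite{jkl}.

\begin{lemma}\label{lem:series}
For every potential $g$ and every base symbol:
\begin{enumerate}
\item[(a)] If $Z(g)<\infty$, then $Z_k(g)\le e^{D(g)}$ for all $k$. If $Z_k(g)<e^{-D(g)}$ for one $k$, then $Z(g)<\infty$.
\item[(b)] If $P_\tau(g)<0$, then $Z(g)<\infty$. If $Z(g)<\infty$, then $P_\tau(g)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by iterating \eqref{eq:mult}. For (b), let $z_n$ be the sum in \eqref{eq:vp}, so that $Z(g)=\sum_nz_n$. If $P_\tau(g)<0$, then \eqref{eq:vp} for compactly supported measures gives $P(g)\le\tau_0P_\tau(g)<0$. Thus $z_n$ eventually decays exponentially, and every $z_n$ is finite because $z_{jn}\ge(e^{-D(g)}z_n)^j$. If $Z(g)<\infty$, then $P(g)\le0$, and so $P_\tau(g)\le0$.
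\end{proof}

Identify $X=L^\N$ with the set of points of $[a]$ that return to $[a]$ infinitely often. The first return map $F$ is then the shift on $X$, with cylinders $\cyl w=X\cap[wa]$. Let $\tilde g_k$ be the Birkhoff sum of $g$ up to the $k$-th return, and $\tilde g=\tilde g_1$. Thus $|\tilde g_k-S_wg|\le D(g)$ on $\cyl w$ for $w\in L^k$. We use the classical formulas of Kac and Abramov \cite{ab,zw}: if $m$ is an ergodic $F$-invariant probability with integrable return time, then $g\mapsto m(\tilde g)$ is a finite $\sigma$-invariant measure, and its entropy is $h_m(F)$.

\section{Proofs of Theorem \ref{thm:ldp} and Theorem \ref{thm:equi}}

\subsection{Proof of Theorem \ref{thm:ldp}}
Let $\phi$ be a potential with $P=P_\tau(\phi)<\infty$. For a finite measure $\eta$ on $\bar\Sigma$ put
\[
J(\eta)=\sup\{\eta(g)-P_\tau(\phi+g)+P:g\in C(\bar\Sigma)\}.
\]
We claim that if $\K$ is a weak$^*$ compact set of such measures and $\beta<\inf_\K J$, then
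\begin{equation}\label{eq:cover}
\sum_{w:\,\mu_w\in\K}e^{S_w\phi-(P-\beta)S_w\tau}<\infty .
\end{equation}
The $\rho$-Lipschitz functions are potentials. They are uniformly dense in $C(\bar\Sigma)$, so they suffice to compute $J$. Hence $\K$ is covered by finitely many open sets $\{\eta:\eta(g)>r-P+\beta\}$, with $g$ Lipschitz and $r>P_\tau(\phi+g)$. Each such set contributes at most $Z(\phi+g-r\tau)<\infty$ to the sum, which proves the claim. For $\tau=1$ it shows that the numerator in Theorem~\ref{thm:ldp} is $O(e^{(P-\beta)n})$. The denominator is $e^{(P+o(1))n}$ by \eqref{eq:vp}. \qed

\subsection{Proof of Theorem \ref{thm:equi}}\label{sec:main}
We consider potentials $\phi$ such that
\begin{equation}\label{eq:H}
P_\tau(\phi+\epsilon_0|\phi|)<\infty\quad\text{for some }\epsilon_0>0 .
\end{equation}
In Theorem~\ref{thm:equi} this holds with $\epsilon_0=1-t$, because $\phi+|\phi|$ is bounded. Condition \eqref{eq:H} is preserved if we add to $\phi$ a bounded potential or a multiple of $\tau$. Subtracting $P_\tau(\phi)\tau$, we assume until Corollary~\ref{cor:bad} that $P_\tau(\phi)=0$. Applying Lemma~\ref{lem:series} to $\phi-r\tau$ and letting $r\downarrow0$ gives
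\begin{equation}\label{eq:bounded}
Z_k(\phi)\le e^{D(\phi)}\quad\text{for all }k .
\end{equation}

\begin{lemma}\label{lem:gibbs}
If $Z(\phi)=\infty$, there is an ergodic $F$-invariant probability $m$ with $m\cyl w\asymp e^{S_w\phi}$, uniformly in $w\in W$. If moreover $m(\tilde\tau)<\infty$, then $\mu(g)=m(\tilde g)/m(\tilde\tau)$ defines an equilibrium state of $\phi$, and $\mu[b]>0$ for every symbol $b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:series}(a) and \eqref{eq:bounded}, $Z_k(\phi)\asymp1$. The $F$-invariant probabilities
\[
m_k=Z_k(\phi)^{-1}\sum_{v\in L^k}e^{S_v\phi}\delta_{vvv\cdots}
\]
therefore satisfy $m_k\cyl w\asymp e^{S_w\phi}Z_{k-j}(\phi)/Z_k(\phi)\asymp e^{S_w\phi}$ for $w\in L^j$ and $j<k$. Pass to a subsequence along which every $m_k\cyl w$ has a limit $m\cyl w$. Since $Z_1(\phi)<\infty$, dominated convergence gives $\sum_{v\in L}m\cyl v=1$ and $\sum_{v\in L}m\cyl{wv}=m\cyl w=\sum_{v\in L}m\cyl{vw}$. So $m$ extends to an invariant probability. There is $c>0$ with $m(\cyl w\cap F^{-j}E)\ge c\,m\cyl w\,m(E)$ for all $w\in L^j$ and all cylinders $E$, hence for all Borel $E$. For invariant $E$ this yields $m(B\cap E)\ge c\,m(B)m(E)$ for all Borel $B$. Taking $B=X\setminus E$ proves ergodicity.

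Suppose that $m(\tilde\tau)<\infty$. Then $\mu\in\cN$, and $\mu[b]>0$ because some loop contains $b$. Put $G=\epsilon_0|\phi|-r\tau$. For large $r$, \eqref{eq:H} gives $m(e^{\tilde G})\asymp Z_1(\phi+G)<\infty$. As $\epsilon_0\widetilde{|\phi|}\le r\tilde\tau+e^{\tilde G}$, we get $\phi\in L^1(\mu)$. Finally,
\[
-\sum_{w\in L^k}m\cyl w\log m\cyl w=-k\,m(\tilde\phi)+O(1).
\]
Thus $h_m(F)=-m(\tilde\phi)$, and Abramov's formula gives $h(\mu)+\mu(\phi)=0$.
\end{proof}

The next lemma is the main estimate.

\begin{lemma}\label{lem:key}
Let $G$ be a potential with $Z_1(\phi+t_0G)<\infty$ for some $t_0>0$. Suppose either that $Z(\phi)<\infty$, or that $Z(\phi)=\infty$ and $-\infty\le m(\tilde G)<0$. Then $P_\tau(\phi+tG)\le0$ for some $t>0$.
\end{lemma}

\begin{proof}
Let $\kappa=e^{-D(\phi)-t_0D(G)}$. By Lemma~\ref{lem:series}, it suffices to find one $k$ and one $t\in(0,t_0]$ with $Z_k(\phi+tG)<\kappa$. If $Z(\phi)<\infty$, choose $k$ with $Z_k(\phi)<\kappa$ and let $t\downarrow0$. Dominated convergence applies since $Z_k(\phi+t_0G)<\infty$ by \eqref{eq:mult}.

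In the other case, $Z_k(\phi+tG)\asymp m(e^{t\tilde G_k})$ uniformly in $k$ and $t\in[0,t_0]$. In particular $m(e^{t_0\tilde G_k})\le K^k$ for some $K$, by \eqref{eq:mult}. Fix $M>0$. For $k\ge2M/t_0$, Jensen's inequality gives
\[
m\big(e^{2M\tilde G_k/k}\big)\le m\big(e^{t_0\tilde G_k}\big)^{2M/(kt_0)}\le K^{2M/t_0}.
\]
So the functions $e^{M\tilde G_k/k}$ are bounded in $L^2(m)$, hence uniformly integrable. By Birkhoff's theorem they converge almost everywhere to $e^{Mm(\tilde G)}$. It follows that
\[
\limsup_{k\to\infty}Z_k\Big(\phi+\frac MkG\Big)\le K'e^{Mm(\tilde G)},
\]
with $K'$ independent of $M$. The right side is less than $\kappa$ when $M$ is large.
\end{proof}

\begin{proposition}\label{prop:slope}
\textup{(a)} If $\phi$ is SPR, then $Z(\phi)=\infty$ and $\phi$ has a unique equilibrium state $\mu_*$. Moreover, for every bounded potential $g$ and every $c>\mu_*(g)$,
\begin{equation}\label{eq:slope}
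P_\tau(\phi+tg)<tc\quad\text{for some }t>0 .
\end{equation}
\textup{(b)} If $\phi$ has no equilibrium state, put $\mu_*=0$. Then \eqref{eq:slope} holds for all $c>0$ and $g=\pm\one_C$, where $C$ is any cylinder.
\end{proposition}

\begin{proof}
Since $c$ can be decreased slightly, it is enough to prove \eqref{eq:slope} with a weak inequality.

(a) We first derive the conclusions from the assumption
\begin{equation}\label{eq:drop}
P_\tau(\phi-\one_{[a]})<0
\end{equation}
in place of SPR. It gives $Z(\phi-\one_{[a]}+\delta\tau)<\infty$ for some $\delta>0$. Loops in $L$ visit $a$ only once, so $Z_1(\phi+\delta\tau)<\infty$. If $Z(\phi)$ were finite, Lemma~\ref{lem:key} with $G=\tau$ would give $t=P_\tau(\phi+t\tau)\le0$ for some $t>0$. Hence $Z(\phi)=\infty$ and $m(e^{\delta\tilde\tau})<\infty$. Lemma~\ref{lem:gibbs} now provides an equilibrium state $\mu_*$ that charges every symbol.

The potential $G=g-c\tau$ is at most a multiple of $\tau$, and $m(\tilde G)=m(\tilde\tau)(\mu_*(g)-c)<0$. So Lemma~\ref{lem:key} gives $P_\tau(\phi+tg)\le tc$. Any equilibrium state $\mu$ satisfies $t\mu(g)\le P_\tau(\phi+tg)$, and therefore $\mu(g)\le\mu_*(g)$. Taking $g=\pm\one_C$ shows that $\mu=\mu_*$.

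It remains to see that SPR implies \eqref{eq:drop}. List the symbols as $a_1=a,a_2,\dots$, and put $\phi_0=\phi$ and $\phi_j=\phi_{j-1}-\one_{[a_j]}$. Suppose that $P_\tau(\phi_j)=0$ for all $j$, and choose $\mu_j\in\cN$ with $h(\mu_j)+\mu_j(\phi_j)>-1/j$. Then
\[
\mu_j([a_1]\cup\dots\cup[a_j])-1/j<h(\mu_j)+\mu_j(\phi)\le0 .
\]
Thus $\mu_j\to0$ on cylinders while $h(\mu_j)+\mu_j(\phi)\to0$, contrary to SPR. So there is a least $j$ with $P_\tau(\phi_j)<0$. The potential $\phi_{j-1}$ has pressure zero and satisfies \eqref{eq:drop} at the base symbol $a_j$. By the first paragraph it has an equilibrium state $\mu$ that charges every symbol. If $j>1$, then $h(\mu)+\mu(\phi)\ge\mu[a_1]>0$, which is impossible. Hence $j=1$, and this is \eqref{eq:drop}.

(b) The case $g=-\one_C$ is immediate. Let $g=\one_C$. As \eqref{eq:slope} does not involve the base symbol, we may assume that $C\subset[a]$. Put $G=\one_{[a]}-c\tau$. Then $Z_1(\phi+G)\le eZ_1(\phi)<\infty$ by \eqref{eq:bounded}. If $Z(\phi)=\infty$, Lemma~\ref{lem:gibbs} forces $m(\tilde\tau)=\infty$, so that $m(\tilde G)=1-c\,m(\tilde\tau)=-\infty$. Thus Lemma~\ref{lem:key} applies in either case, and gives $P_\tau(\phi+t\one_C)\le P_\tau(\phi+t\one_{[a]})\le tc$.
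\end{proof}

Enumerate the cylinders as $C_1,C_2,\dots$ and put $\dist(\mu,\mu')=\sum_i2^{-i}|\mu(C_i)-\mu'(C_i)|$. On measures of mass at most $1/\tau_0$ this is a bounded metric for convergence on cylinders. We now drop the normalization of the pressure.

\begin{corollary}\label{cor:bad}
Let $\phi$ satisfy \eqref{eq:H}, and put $P=P_\tau(\phi)$. Suppose that $\phi$ is SPR or has no equilibrium state. Then for each $\epsilon>0$ there is $\delta>0$ with
\[
\sum_{w:\,\dist(\mu_w,\mu_*)\ge\epsilon}e^{S_w\phi-(P-\delta)S_w\tau}<\infty .
\]
\end{corollary}

\begin{proof}
Each loop in the sum satisfies $\mu_w(g)\ge\mu_*(g)+\epsilon/2$ for one of finitely many functions $g=\pm\one_{C_i}$. With $c=\mu_*(g)+\epsilon/4$ this reads $S_w(g-c\tau)\ge\epsilon S_w\tau/4$. By \eqref{eq:slope} and Lemma~\ref{lem:series}(b), $Z(\phi-P\tau+t(g-c\tau))<\infty$ for some $t>0$. Take for $\delta$ the least of the numbers $t\epsilon/4$.
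\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
Take $\tau=1$. By Corollary~\ref{cor:bad}, the points $x\in A_n$ with $\dist(\mu_x,\mu_*)\ge\epsilon$ have total weight $O(e^{(P-\delta)n})$, whereas $A_n$ has weight $e^{(P+o(1))n}$. Hence the weighted mean of $\dist(\mu_x,\mu_*)$ over $A_n$ tends to zero. This mean is at least $\dist(\mu_n,\mu_*)$, so $\mu_n\to\mu_*$ on cylinders. This proves (b), and (a) follows from Lemma~\ref{lem:weak}.
\end{proof}

\section{Suspension semi-flows}

By the theorems of Ambrose--Kakutani \cite{ak} and Abramov \cite{ab}, the affine map $\mu\mapsto\nu=(\mu\times\mathrm{Leb})|_Y$ is a bijection from $\cN$ onto the $\Theta$-invariant probabilities, and $h_\nu(\Theta)=h(\mu)$. Moreover $\nu(f)=\mu(\Delta_f)$ and $\nu(C\times[0,c])=c\,\mu(C)$. Thus $P_\Theta(f)=P_\tau(\Delta_f)$, and equilibrium states, convergence on cylinders and the SPR property correspond.

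Let $W(T)$ be the set of loops with period in $[T-d,T]$, and $W_\le(T)$ the set of those with period at most $T$. For a potential $\phi$ and $A\subset W$ put $\|A\|=\sum_{w\in A}e^{S_w\phi}$. When $\phi=\Delta_f$, the map $w\mapsto(www\cdots;S_w\tau)$ identifies these two sets with $\FPer_a(T-d,T)$ and $\FPer_a(T)$, and preserves weights. Note that if $\sum_{w\in A}e^{S_w\phi-rS_w\tau}<\infty$, then
\begin{equation}\label{eq:cut}
\|A\cap W(T)\|=O(e^{rT}),\qquad\|A\cap W_\le(T)\|=O(e^{\max\{r,0\}T}).
\end{equation}

This is all that Theorem~\ref{thm:equi2}(a) requires. The other statements also involve the growth of $\|W(T)\|$. In \cite{irv} this is quoted from \cite{jkl}, where the pressure is defined by an upper limit. We need a true limit, so we include a proof.

\begin{lemma}\label{lem:window}
Let $P=P_\tau(\phi)$ be finite. Then $\|W(T)\|=e^{(P+o(1))T}$ along the values of $T$ with $W(T)\ne\emptyset$. If $P\ge0$, then $\|W_\le(T)\|=e^{(P+o(1))T}$.
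\end{lemma}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:series}(b) and \eqref{eq:cut}. If $d$ exceeds some period, then $W(T)\ne\emptyset$ for all large $T$. So it suffices to prove the first lower bound, and for this we may assume $P=0$.

We claim that there are $R,K>0$ with the following property: if $W(T)\ne\emptyset$ and $S_w\tau\le T-R$, then $w$ is a prefix of some $w'\in W(T)$ with $S_{w'}\phi\ge S_w\phi-K(T-S_w\tau)$.

Let $\Gamma\subset\R$ be the closed group generated by the periods. There is $\gamma>0$ such that, whenever $W(T)\ne\emptyset$, some $s\in\Gamma$ satisfies $\Gamma\cap(s-2\gamma,s+2\gamma)\subset[T-d,T]$. Indeed, take $s=T-d/2$ if $\Gamma=\R$, and a period in $[T-d,T]$ if $\Gamma$ is discrete. Fix a loop $u_1$. Sums of periods are dense in $\Gamma/(S_{u_1}\tau)\Z$, since a closed subsemigroup of a compact group is a group. So there are loops $u_1,\dots,u_r$ such that every large element of $\Gamma$ is within $\gamma$ of a sum $\sum n_iS_{u_i}\tau$ with integers $n_i\ge0$. Choose $N$ with $2r\sum_{n>N}V_n(\tau)<\gamma$, and put $w_0=wu_1^N\cdots u_r^N$. The number $s-S_{w_0}\tau=T-S_w\tau+O(1)$ lies in $\Gamma$. If $R$ is large, we can approximate it by such a sum and set
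\[
w'=wu_1^{n_1+N}\cdots u_r^{n_r+N}.
\]
Inserting $u_i^{n_i}$ before $u_i^N$ adds $n_iS_{u_i}\tau$ to the period, with error at most $2\sum_{n>N}V_n(\tau)$. This is because the inserted block and the old loop, read cyclically from that place, are both still followed by $u_i^N$. Hence $|S_{w'}\tau-s|<2\gamma$ and $w'\in W(T)$. Also $S_{w'}\phi-S_w\phi=O(1+\sum n_i)=O(T-S_w\tau)$, which proves the claim.

Now let $\epsilon>0$. We have $Z(\phi+\epsilon\tau)=\infty$, while the loops of bounded period have finite total weight. The loops with period in $[n,n+1)$ have only $O(n)$ different lengths. So for arbitrarily large $n$ there is a set $E$ of loops of one length, with periods in $[n,n+1)$ and $\|E\|\ge e^{-2\epsilon n}$. Put $D=D(\phi)+D(\tau)$ and $k=\lfloor(T-R)/(n+1+D)\rfloor$. The loops in $E^k$ have periods in $[k(n-D),T-R]$ and total weight at least $e^{-k(2\epsilon n+D)}$. They have the same length, so their extensions $w'$ are distinct. Therefore
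\[
\liminf_{T\to\infty}\frac1T\log\|W(T)\|\ge-2\epsilon-\frac{D+K(2D+1)}n .
\]
Let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

The following lemma is used only for Theorem~\ref{thm:ldp2}. It takes the place of the compactness theorem in \cite{v}.

\begin{lemma}\label{lem:limit}
Suppose that $P_\tau(0)<\infty$ and that $\mu_j\in\cN$ converge weak$^*$ on $\bar\Sigma$ to $\eta$. Then $\eta$ is carried by $\Sigma\cup\{\bar\infty\}$, and $\mu_j\to\eta|_\Sigma$ on cylinders.
\end{lemma}

\begin{proof}
Fix $b,n\in\N$ and $R>0$. By Lemma~\ref{lem:series}(b), only finitely many loops at $b$ have period at most $R+D(\tau)$. Let $U$ be the set of $x\in\bar\Sigma$ such that $x_1=x_{n+1}=b$ and $x_1\cdots x_n$ is not one of these loops. This set is clopen. Since $S_n\tau\ge R$ on $U\cap\Sigma$ and $\mu_j(S_n\tau)=n$, we get $\eta(U)\le n/R$. Let $R\to\infty$. As $\eta$ is invariant, almost no point has an entry $\infty$ between two occurrences of the same finite symbol. By Poincar\'e recurrence, almost surely each entry that occurs does so infinitely often. Hence almost every point lies in $\Sigma\cup\{\bar\infty\}$. Finally, a finite word in $\N$ defines a clopen subset of $\bar\Sigma$ that does not contain $\bar\infty$.
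\end{proof}

\section{Proofs of Theorem \ref{thm:ldp2} and Theorem \ref{thm:equi2}}

Put $\phi=\Delta_f$ and $P=P_\Theta(f)$. Since $|\phi|\le\|f\|_\infty\tau$ and the entropy $P_\tau(0)$ is finite, \eqref{eq:H} holds.

\subsection{Proof of Theorem \ref{thm:ldp2}}
Let $\K'$ be the weak$^*$ closure, among measures on $\bar\Sigma$, of the set of those $\mu_w$ whose suspension lies in $\K$. It is compact. If $\eta\in\K'$, then by Lemmas~\ref{lem:limit} and~\ref{lem:weak} the suspension $\nu$ of $\eta|_\Sigma$ belongs to $\K$, and $\eta(\Delta_g)=\nu(g)$ for all $g\in C_0(Y)$. Thus $J(\eta)\ge I_f(\nu)$, and \eqref{eq:cover} holds for $\K'$ and every $\beta<\inf_\K I_f$. Both assertions now follow from \eqref{eq:cut} and Lemma~\ref{lem:window}. \qed

\subsection{Proof of Theorem \ref{thm:equi2}}
By Proposition~\ref{prop:slope}(a), the suspension $\nu_f$ of $\mu_*$ is the only equilibrium state. By Lemma~\ref{lem:weak}, if measures in $\cN$ tend to $\mu_*$ on cylinders, then their suspensions tend weak$^*$ to $\nu_f$.

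Let $e_T$ be the weighted mean of $\dist(\mu_w,\mu_*)$ over $A_T$. By Corollary~\ref{cor:bad} and \eqref{eq:cut}, the loops in $A_T$ with $\dist(\mu_w,\mu_*)\ge\epsilon$ have weight $O(e^{(P-\delta)T})=o(\|A_T\|)$. So $e_T\to0$, which proves (a). By Lemma~\ref{lem:window} we may take $A_T=W(T)$. Markov's inequality then gives (b) with
\[
A'_T=\{w\in W(T):\dist(\mu_w,\mu_*)\le\sqrt{e_T}\}.
\]
For $A_T\subset W_\le(T)$, the exceptional loops have weight $O(1+e^{(P-\delta)T})$. This is again $o(\|A_T\|)$ when $\|A_T\|\to\infty$. If $P\ge0$, the choice $A_T=W_\le(T)$ is allowed, by Lemma~\ref{lem:window} and because $Z(\phi)\ge Z(\phi-P\tau)=\infty$. \qed

\begin{remark}\label{rem:sharp}
Let $f$ be SPR, fix a periodic pair $(x;s)$, and let $b$ be a symbol that does not occur in $x$. The function $g(y,u)=-2\cdot\one_{[b]}(y)\sin^2(\pi u/\tau(y))/\tau(y)$ lies in $C_0(Y)$ and has $\Delta_g=-\one_{[b]}$. So \eqref{eq:slope} with $c=0$ gives $I_f(\nu_x)>0$. Adding a constant to $f$ does not change $I_f$, so we can arrange that $0\le P<I_f(\nu_x)$. For $\FPer_a(T)$ and $\K=\{\nu_x\}$, the numerator in Theorem~\ref{thm:ldp2} is bounded below. The upper limit is therefore at least $-P>-I_f(\nu_x)$, and the minimum is needed. If $P=0$, the constant family $A_T=\{(x;s)\}$ has growth rate $P$ but does not equidistribute. So the proviso in Theorem~\ref{thm:equi2} is needed as well.
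\end{remark}

\section{Boundary points for interval maps}

\subsection{An estimate for finite words}
Let $H_n:[0,1]\to\bar I_n$ be the inverse branches of $T$. For a word $v=v_1\cdots v_\ell$ put $H_v=H_{v_1}\circ\dots\circ H_{v_\ell}$. By \eqref{eq:emr}, each $\log|H_n'|$ is $K$-Lipschitz and $|H_v'|=O(\xi^{-\ell/n_0})$. Hence, for Lipschitz $g$, the functions
\[
y\mapsto-\log|H_v'(y)|\qquad\text{and}\qquad y\mapsto\sum_{i=1}^{\ell}g(H_{v_i\cdots v_\ell}(y))
\]
have oscillation bounded independently of $v$. Denote their values at $0$ by $\lambda(v)$ and $B_g(v)$. Both are additive under concatenation up to a bounded error, and $e^{-\lambda(v)}$ is comparable to the length of $H_v[0,1]$.

Let $\Sigma=\N^\N$, with base symbol $1$ and coding map $\pi$. Put $\hat\tau(x)=-\log|H_{x_1}'(\pi\sigma x)|$. As in \cite{irv}, we use the roof $\tau=S_{n_0}\hat\tau/n_0\ge(\log\xi)/n_0$. It has the same periodic sums and invariant integrals as $\hat\tau$. The loops are the words $1v$, and
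\[
S_{1v}\tau=\lambda(v)+O(1),\qquad S_{1v}(g\circ\pi)=B_g(v)+O(1).
\]
For each $\ell$, the lengths of the intervals $H_v[0,1]$ with $|v|=\ell$ add up to $1$. So $Z(-r\tau)$ is finite exactly when $r>1$, and $P_\tau(0)=1$. By Lemma~\ref{lem:window},
\begin{equation}\label{eq:count}
\#\{v:\lambda(v)\le R\}=e^{(1+o(1))R}.
\end{equation}

The zero potential is SPR for $P_\tau$. To see this, fix $t\in(1/\alpha,1)$. Then $P(-t\tau)\le\log\sum_n(cn^\alpha)^{-t}<\infty$, and \eqref{eq:vp} gives $h(\mu)\le t+\mu(\Sigma)P(-t\tau)$ for $\mu\in\cN$. If $\mu_j\in\cN$ tend to zero on cylinders, then $\mu_j(\Sigma)\to0$, because $\inf_{[n]}\tau\to\infty$. Hence $\limsup h(\mu_j)\le t<1$.

The equilibrium state $\mu_*$ has $h(\mu_*)=\mu_*(\hat\tau)=1$, and $P(-\hat\tau)=0$. So its normalization is the equilibrium state of $-\hat\tau$, and $\mu_*(g\circ\pi)=\mu_1(g)/\Lambda$. Put
\[
E_g(v)=B_g(v)-\lambda(v)\mu_1(g)/\Lambda .
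\]
Let $\epsilon>0$, and apply \eqref{eq:slope} to $\phi=-\tau$ and $\pm g\circ\pi$. For each sign there is $t>0$ such that $\sum_v\exp\big(-\lambda(v)+t(\pm E_g(v)-\epsilon\lambda(v)/2)\big)<\infty$. Consequently, for some $\delta>0$,
\begin{equation}\label{eq:words}
\sum_{v:\ \lambda(v)\le R,\ |E_g(v)|\ge\epsilon R}e^{-\lambda(v)}=O(e^{-\delta R}).
\end{equation}

\subsection{Proof of Theorem \ref{thm:interval}}
A point $b\in\B$ is determined by its itinerary $v$, since $b=H_v(0)$. It satisfies $\log|(T^{\ell(b)})'(b)|=\lambda(v)$ and $\ell(b)\mu_b(g)=B_g(v)$. There is a point $b_0\in\B\cap(0,1)$, for if $1\in\B$ then $d_2\in\B$, as $T(d_2)\in\{0,1\}$. If $b_0$ has itinerary $v_0$, then $H_v(b_0)$ is a boundary point with itinerary $vv_0$. Therefore \eqref{eq:count} gives $\#\B_k=k^{1+o(1)}$.

Take $R=\log k$. By \eqref{eq:count} and \eqref{eq:words}, all but $k^{1/2+o(1)}+O(k^{1-\delta})$ points of $\B_k$ have $\lambda(v)\ge R/2$ and $|E_g(v)|<\epsilon R$. Diagonalize over $\epsilon=1/j$ and a countable dense family of Lipschitz functions containing $1$. This gives sets $A_k$, of proportion tending to one, along which $B_g(v)/\lambda(v)\to\mu_1(g)/\Lambda$ for each $g$ in the family. The case $g=1$ is the second assertion. Dividing by it gives $\mu_{b_k}(g)\to\mu_1(g)$, which is the first. \qed

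\subsection{Proof of Theorem \ref{thm:gauss}}
We cut each expansion in half and treat the second half by symmetry, as David and Shapira \cite{ds} do for geodesics. For the Gauss map, $\lambda(v)=2\log Q(v)$, where the continuant $Q(v)$ is the denominator of $H_v(0)$. Recall that $Q$ is unchanged when a word is reversed, that $Q(uv)\ge Q(u)Q(v)$, and that $H_u[0,1]$ has length at most $Q(u)^{-2}$.

Write the expansion of $p/q$ as $v=uju'$, where $u$ is the longest prefix with $Q(u)\le\sqrt q$ and $j$ is a single digit. The words $u,u'$ may be empty. Then $Q(u')\le q/Q(uj)<\sqrt q$. A rational number has at most two expansions. So a word $z$ with $Q(z)\le\sqrt q$ is a prefix of at most $2(qQ(z)^{-2}+1)\le4qe^{-\lambda(z)}$ words of continuant $q$. By reversal, the same bound holds for suffixes. Now \eqref{eq:words} with $R=\log q$ shows that $|E_g(u)|$ and $|E_g(u')|$ are less than $\epsilon\log q$ for all but $O(q^{1-\delta})$ values of $p$.

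The middle digit is handled by a standard count. If $j\ge q^\epsilon$, then $r=Q(u)$ satisfies $0<\dist(rp/q,\Z)\le q^{-\epsilon}/r$. For each $r$, at most $2q^{1-\epsilon}/r$ residues $p$ have this property. So $j<q^\epsilon$ with $O(q^{1-\epsilon}\log q)$ exceptions. Since $E_g(v)=E_g(u)+E_g(u')+O(1+\log j)$, the remaining fractions satisfy $|E_g(v)|\le K_g(1+\epsilon\log q)$, where $K_g$ depends only on $g$. As $\epsilon$ is arbitrary, dividing by $\lambda(v)=2\log q$ proves the theorem. \qed

\medskip
There are $q^{1-o(1)}$ reduced fractions with denominator $q$, so the diagonal argument above turns Theorem~\ref{thm:gauss} into \cite[Theorem 1.6]{irv}. Taking $g=1$ and summing over the denominators up to $q$ gives \cite[Theorem 1.7]{irv}.

\end{document}
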